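\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}

\newcommand{\bit}{\{0,1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\xdim}{\mathrm{xdim}}
\newcommand{\eps}{\epsilon}

\title{Optimal Symmetry Bounds and an Intrinsic Characterization\\ of Sample-Based Testability}
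\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blais and Yoshida proved that a property of Boolean functions is testable from a constant number of uniform samples if and only if it is essentially determined by the densities of the function on a constant number of parts of the domain. We find the optimal form of this theorem. For functions with $r$ possible values, and under any fixed distribution on the domain, an $s$-sample tester yields a partition with $r^{O(r^s)}$ parts, and $r^{\Omega(r^s)}$ parts can be necessary. In the other direction, $k$ parts yield a tester with $O(rk/\eps^2)$ samples, which is also optimal.

The number of parts therefore determines the sample complexity only up to a doubly exponential gap. For Boolean functions, we reduce the gap to a quadratic one by relaxing symmetry. Call two partial functions exchangeable if substituting one for the other never changes the distance to the property by much. The logarithm of the largest number of pairwise non-exchangeable partial functions on a common subdomain determines the sample complexity up to squaring, factors polynomial in $1/\eps$, and a logarithmic change of $\eps$. Both the square and the logarithm are necessary.
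\end{abstract}

\section{Introduction}

Which properties of a function can be tested by an algorithm that sees the function only at random points? The model behind this question is due to Goldreich, Goldwasser, and Ron~\cite{GGR}. Let $\calX$ and $\calY$ be finite sets with $r:=|\calY|\ge2$, and let $\mu$ be a known probability distribution on $\calX$ with full support. The distance between $f,g\in\calY^\calX$ is $\dist(f,g):=\mu(\{x:f(x)\ne g(x)\})$. A \emph{property} is a nonempty set $\calP\subseteq\calY^\calX$. We write
\[
D(f):=\min_{g\in\calP}\dist(f,g),\qquad \calP_\eps:=\{f:D(f)\le\eps\},
\]
and call the functions outside $\calP_\eps$ \emph{$\eps$-far}. A \emph{sample} of $f$ is a pair $(x,f(x))$ with $x\sim\mu$. An \emph{$\eps$-tester} receives independent samples, accepts each $f\in\calP$, and rejects each $\eps$-far $f$, in both cases with probability at least $2/3$. Let $s_\calP(\eps)$ be the least $s\ge1$ for which an $s$-sample $\eps$-tester exists. A family of properties is \emph{constant-sample testable} if $s_\calP(\eps)$ is bounded over the family for each $\eps>0$.

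For $\calY=\bit$ and uniform $\mu$, Blais and Yoshida~\cite{BY} identified these families. A property is \emph{$k$-part symmetric} if, for some partition of $\calX$ into $k$ parts, it is invariant under the permutations that map every part to itself. Their theorem says that $\calP$ is constant-sample testable exactly when, for each $\eps$, there is an $O(1)$-part symmetric $\calP'$ with $\calP\subseteq\calP'\subseteq\calP_\eps$.

The best known bound on the number of parts obtained from an $s$-sample tester is $2^{2^{O(s)}}$~\cite{BY,DT}, and we know of no earlier lower bound. Blais and Yoshida also left open the case of non-uniform $\mu$, and asked how their characterization relates to measures such as the VC dimension. We determine the number of parts for every range, with an upper bound that holds for every $\mu$. We then give a dimension that characterizes the sample complexity at all scales.

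\subsection{Main results}

For non-uniform $\mu$ it is not enough to ask that membership be determined by densities: if all subsets of $\calX$ have different masses, then the density of a Boolean function determines the function. We use a robust version instead. The \emph{profile} of $f$ on a partition $\Pi$ of $\calX$ is the joint law of $f(x)$ and the part containing $x$, where $x\sim\mu$. Let $\dist_\Pi(f,g)$ be the total variation distance between the profiles of $f$ and $g$. Clearly $\dist_\Pi\le\dist$.

\begin{definition}
A partition $\Pi$ is \emph{$\eps$-faithful} for $\calP$ if $D(g)\le\dist_\Pi(f,g)+\eps$ for all $f\in\calP$ and all $g$. Let $k_\calP(\eps)$ be the least number of parts of an $\eps$-faithful partition.
\end{definition}

When $\mu$ is uniform, $k_\calP(\eps)$ is exactly the least $k$ for which some $k$-part symmetric $\calP'$ satisfies $\calP\subseteq\calP'\subseteq\calP_\eps$ (Lemma~\ref{lem:equiv}). So the following theorem contains that of~\cite{BY}.

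\begin{theorem}\label{thm:parts}
For every $\calP\subseteq\calY^\calX$, every $\mu$, and every $0<\eps<1$,
\[
k_\calP(\eps)\le r^{20\,r^{s_\calP(\eps)}}
\qquad\text{and}\qquad
s_\calP(2\eps)\le\left\lceil \frac{9\,r\,k_\calP(\eps)}{\eps^2}\right\rceil .
\]
Both bounds are optimal up to the constants $20$ and $9$. For every $r\ge2$ and $0<\eps\le1/8$, the following properties exist under the uniform distribution:
\begin{itemize}
\item[(a)] for each integer $s\ge4/\eps$, one with $s_\calP(\eps)\le s$ and $k_\calP(\eps)\ge r^{r^s/100}$;
\item[(b)] for each integer $k\ge2400/r$, a $k$-part symmetric one with $s_\calP(\eps)=\Omega(rk/\eps^2)$.
\end{itemize}
\end{theorem}

For Boolean functions, then, the worst-case number of parts is $2^{\Theta(2^s)}$. A property that needs $k$ parts may have sample complexity as small as $O(\log\log k)$ or as large as $\Omega(k)$, so no better analysis of partitions can make the characterization quantitatively tight.

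To get a tight one, we keep only one consequence of symmetry: the restriction of $f$ to a set $A$ can be replaced by any of many others without affecting the distance to $\calP$. Let $\calY=\bit$. For $u\in\bit^A$ and $v\in\bit^{\calX\setminus A}$, write $u\cup v$ for the function that extends both.

\begin{definition}
Two partial functions $u,u'\in\bit^A$ are \emph{$\delta$-exchangeable} if
\[
|D(u\cup v)-D(u'\cup v)|\le\delta\qquad\text{for every }v\in\bit^{\calX\setminus A}.
\]
Let $N_A(\delta)$ be the largest size of a subset of $\bit^A$ in which no two members are $\delta$-exchangeable. The \emph{exchange dimension} of $\calP$ is $\xdim_\calP(\delta):=\max_{A\subseteq\calX}\ln N_A(\delta)$.
\end{definition}

If $\mu$ is uniform and $\calP$ is $k$-part symmetric, then two partial functions are $\delta$-exchangeable whenever their densities on each part (intersected with $A$) are within $\delta$. Hence $\xdim_\calP(\delta)\le k\ln(1+1/\delta)$. The definition itself refers to no tester, partition, or group.

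\begin{theorem}\label{thm:dim}
There is an absolute constant $C$ such that for every $\calP\subseteq\bit^\calX$, every $\mu$, and every $0<\eps\le1/2$,
\[
\xdim_\calP(2\eps)\le \frac{C\ln^2(1/\eps)}{\eps^6}\,s_\calP(\eps)^2
\qquad\text{and}\qquad
s_\calP(\eps)\le\frac{C}{\eps^4}\bigl(1+\xdim_\calP(\delta)\bigr),
\quad\text{where }\delta=\frac{\eps}{C\ln(1/\eps)} .
\]
The second bound remains true with $\xdim_\calP(\delta)$ replaced by $\E_A\ln N_A(\delta)$ for a uniformly random subset $A$. The square in the first bound, the linear dependence in the second, and the order of magnitude of $\delta$ are all optimal.
\end{theorem}

We do not claim that the factors $\eps^{-6}$ and $\eps^{-4}$ are optimal.

Theorem~\ref{thm:dim} can be read in terms of communication. Suppose Alice holds $f$ on $A$ and Bob holds the rest. The number of messages Alice needs in a deterministic one-way protocol that approximates $D(f)$ within $\delta$ lies between $N_A(2\delta)$ and $N_A(\delta)$. So the sample complexity of testing is polynomially equivalent to the deterministic one-way communication complexity of estimating the distance.

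\subsection{Applications}

A \emph{rectangle over $A$} is a set $\{u\cup v:u\in\calU,\ v\in\calV\}$ with $\calU\subseteq\bit^A$ and $\calV\subseteq\bit^{\calX\setminus A}$. Theorem~\ref{thm:dim} shows that the symmetric property in the theorem of~\cite{BY} can be replaced by a union of arbitrary rectangles.

\begin{corollary}\label{cor:rect}
A family of properties of Boolean functions is constant-sample testable if and only if for every $\eps>0$ there is a constant $N$ with the following feature. For each $\calP$ in the family and each $A\subseteq\calX$, some union $\calP'$ of at most $N$ rectangles over $A$ satisfies $\calP\subseteq\calP'\subseteq\calP_\eps$.
\end{corollary}

Blais and Yoshida used their theorem to show that constant-sample testable affine-invariant properties are essentially fully symmetric. A second-moment estimate related to the one behind Theorem~\ref{thm:parts} gives the number of samples at which this stops being true.

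\begin{proposition}\label{prop:affine}
Let $\mu$ be uniform and let $\calP\subseteq\bit^\calX$ be invariant under a doubly transitive group of permutations of $\calX$. If $9\cdot2^{s_\calP(\eps)}<|\calX|-1$, then $k_\calP(\eps)=1$. In particular, this holds for affine-invariant properties on $\F_p^n$ with $s_\calP(\eps)\le n\log_2p-4$. For $p=2$, $\eps=1/8$, and large $n$, the conclusion can fail with $n+6$ samples.
\end{proposition}

\subsection{Related work}

\paragraph{Characterizations of sample-based testability.}
The idea of applying a Frieze--Kannan regularity argument~\cite{FK} to the tester, rather than to its input, is due to Blais and Yoshida, and our bound on $k_\calP$ uses it. They invoke a regularity lemma with accuracy of order $2^{-s}$, which puts a term of order at least $4^s$ in their bound on $\log k$. Our bound on $s_\calP$ in Theorem~\ref{thm:parts} is the standard one for learning a distribution.

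Dwork and Tankala~\cite{DT} showed that a tester computed by a small circuit has a partition into $2^{2^{O(s)}}$ parts that is also computed by a small circuit. They extended this to dense distributions, and gave descriptions by consistency counters and by templates that avoid the double exponential. We do not consider computational efficiency. The testing dimension of Balcan et al.~\cite{BBBY} captures sample complexity up to constant factors, but it is defined through the distribution of the samples themselves. Variants of the VC dimension give lower bounds when $\mu$ is unknown~\cite{BFH}.

\paragraph{Communication and distance estimation.}
Blais, Brody, and Matulef~\cite{BBM} derive query lower bounds from randomized communication complexity. Theorem~\ref{thm:dim} says that for samples, deterministic communication gives lower bounds and also polynomially matching upper bounds. Its square is analogous to the one that relates deterministic and private-coin simultaneous protocols~\cite{BK}. In the dense graph model, testing implies distance estimation by a theorem of Fischer and Newman~\cite{FN}, and Carenini and Seth~\cite{CS} made the loss polynomial. The idea of transferring a repair from one input to a similar one, which we use in Section~\ref{sec:forward}, comes from that line of work.

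\paragraph{Conditioning and product measures.}
Our information-theoretic tool is a version of the pinning lemma of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}. It is also close to Tao's entropy form of the regularity lemma~\cite{Tao}. Approximation by product measures under a low-complexity hypothesis appears in work of Eldan~\cite{Eld} and Austin~\cite{Aus}, where the hypothesis concerns the set of gradients rather than a cut.

\subsection{Organization}

Sections~\ref{sec:parts} and~\ref{sec:dim} prove Theorems~\ref{thm:parts} and~\ref{thm:dim}, and Section~\ref{sec:app} treats the applications. The pinning lemma is proved in Section~\ref{sec:pin}, which also lists the standard inequalities that we use.

\section{Proof of Theorem~\ref{thm:parts}}\label{sec:parts}

\subsection{Overview of the proof}

Given a faithful partition, a tester only has to learn the profile of its input. For the converse, we regard the tester as a function on $\calX^s\times\calY^s$ and refine a partition of $\calX$ by the level sets of any input that it fails to describe. The samples of a single input occupy an $r^{-s}$ fraction of this space, so each refinement increases an energy by $\Omega(r^{-s})$. Dictator functions show that this many refinements can be needed.

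We first record how to turn closeness of profiles into closeness of functions.

\begin{lemma}\label{lem:relabel}
Suppose that at most $k$ parts of $\Pi$ have more than one point, and that all points in those parts have mass at most $\theta$. For all $f,g$ there is $g'$ with $\dist(g,g')\le\dist_\Pi(f,g)$ and $\dist_\Pi(f,g')\le kr\theta$. If $\mu$ is uniform, we can have $\dist_\Pi(f,g')=0$.
\end{lemma}

\begin{proof}
For a part $S$, let $e_{S,y}=\mu(S\cap g^{-1}(y))-\mu(S\cap f^{-1}(y))$. Then $\sum_ye_{S,y}=0$ and $\dist_\Pi(f,g)=\sum_{S,y}\max(e_{S,y},0)$. On singleton parts, change $g$ to agree with $f$. In any other part $S$, as long as there are $y,y'$ with $e_{S,y}\ge\theta$ and $e_{S,y'}\le-\theta$, change the label of one point of $S$ from $y$ to $y'$. Every change lowers $\dist_\Pi(f,g)$ by exactly the mass of the changed point.

When the process stops in $S$, either all $e_{S,y}<\theta$ or all $e_{S,y}>-\theta$. So $S$ contributes at most $r\theta$. For uniform $\mu$, take $\theta=1/|\calX|$. All $e_{S,y}$ are then multiples of $\theta$, so they all end at zero.
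\end{proof}

\begin{lemma}\label{lem:equiv}
Let $\mu$ be uniform. A partition $\Pi$ is $\eps$-faithful if and only if some $\calP'$ with $\calP\subseteq\calP'\subseteq\calP_\eps$ is invariant under the permutations within the parts of $\Pi$.
\end{lemma}

\begin{proof}
If $\Pi$ is faithful, let $\calP'$ consist of the functions that share a profile with a member of $\calP$. Conversely, let $f\in\calP$ and let $g$ be arbitrary. The function $g'$ from Lemma~\ref{lem:relabel} is a permutation of $f$ within the parts. So $g'\in\calP'\subseteq\calP_\eps$ and $D(g)\le\dist_\Pi(f,g)+\eps$.
\end{proof}

\subsection{Symmetry implies testability}

\begin{lemma}\label{lem:easy}
$s_\calP(2\eps)\le\lceil 9rk_\calP(\eps)/\eps^2\rceil$.
\end{lemma}

\begin{proof}
Let $\Pi$ be $\eps$-faithful with $k$ parts, and take $s\ge9rk/\eps^2$ samples. By Cauchy--Schwarz, the expected total variation distance between the empirical and true profiles is at most $\frac12\sqrt{rk/s}\le\eps/6$. So it is at most $\eps/2$ with probability at least $2/3$. Accept if the empirical profile is within $\eps/2$ of the profile of a member of $\calP$. This is correct because the profile of a $2\eps$-far function is more than $\eps$ away from all such profiles.
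\end{proof}

\subsection{Testability implies symmetry}

Let $T(\bx,\by)\in[0,1]$ be the probability that an $s$-sample tester accepts when it sees the points $\bx\in\calX^s$ with labels $\by\in\calY^s$. It accepts $f$ with probability $p(f)=\E_\bx T(\bx,f(\bx))$, where $f$ is applied coordinatewise.

\begin{lemma}\label{lem:reg}
There is a partition $\Pi$ with at most $r^{16r^s}$ parts such that $|p(f)-p(g)|\le\frac14+s\,\dist_\Pi(f,g)$ for all $f,g$.
\end{lemma}

\begin{proof}
Work in $L^2(\calX^s\times\calY^s)$, with $\bx\sim\mu^s$ and $\by$ uniform and independent of $\bx$. Let $F_f(\bx,\by)=r^s\,\mathbf 1[\by=f(\bx)]$. Then $p(f)=\langle T,F_f\rangle$ and $\|F_f\|^2=r^s$. For a partition $\Pi$, let $T_\Pi$ be the conditional expectation of $T$ given $\by$ and the parts containing $x_1,\ldots,x_s$. Put $p_\Pi(f)=\langle T_\Pi,F_f\rangle$. This is the expectation of a fixed $[0,1]$-valued function of $s$ independent draws from the profile of $f$, so
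\[
|p_\Pi(f)-p_\Pi(g)|\le s\,\dist_\Pi(f,g).
\]
It remains to find $\Pi$ with $|p(f)-p_\Pi(f)|\le1/8$ for all $f$.

Start with the trivial partition. If some $f$ violates the inequality, let $\Pi'$ be the refinement of $\Pi$ by the level sets of $f$. It has at most $r$ times as many parts. Since $F_f$ depends only on $\by$ and on the $\Pi'$-parts of the $x_i$, we have $p(f)=\langle T_{\Pi'},F_f\rangle$. Therefore
\[
\tfrac18<|\langle T_{\Pi'}-T_\Pi,F_f\rangle|\le r^{s/2}\,\|T_{\Pi'}-T_\Pi\| .
\]
By orthogonality, $\|T_{\Pi'}-\frac12\|^2>\|T_\Pi-\frac12\|^2+r^{-s}/64$. This energy never exceeds $1/4$, so there are at most $16r^s$ refinements.
\end{proof}

\begin{lemma}\label{lem:hard}
If $s=s_\calP(\eps)$, then $k_\calP(\eps)\le r^{20r^s}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} to an $s$-sample $\eps$-tester, and let $k$ be the number of parts of $\Pi$. Put $\theta=1/(13srk)$, and form $\Pi'$ by making each point of mass greater than $\theta$ a part of its own. The number of parts of $\Pi'$ is at most $14srk\le r^{s+5}k\le r^{20r^s}$.

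Let $f\in\calP$ and let $g$ be arbitrary. Lemma~\ref{lem:relabel} gives $g'$ with $\dist(g,g')\le\dist_{\Pi'}(f,g)$ and $\dist_\Pi(f,g')\le\dist_{\Pi'}(f,g')\le1/(13s)$. Then $p(g')\ge\frac23-\frac14-\frac1{13}>\frac13$, so $g'\in\calP_\eps$. Hence $D(g)\le\dist_{\Pi'}(f,g)+\eps$.
\end{proof}

\subsection{Optimality}

The tester in part (a) checks that the samples are consistent with a member of $\calP$. A plain union bound would allow only $e^{O(\eps s)}$ members. Pairwise independence allows $\Omega(r^s)$.

\begin{lemma}\label{lem:consistent}
Let $f_1,\ldots,f_N\in\calY^\calX$ be uniformly distributed and pairwise independent as random variables on $(\calX,\mu)$. Let $\eps\le1/8$ and $s\ge4/\eps$, and suppose $\dist(g,f_i)>\eps$ for all $i$. The probability that $s$ samples of $g$ are all consistent with a single $f_i$ is at most $eNr^{-s}+0.08$.
\end{lemma}

\begin{proof}
The probability is at most $\sum_ia_i^s$, where $a_i=1-\dist(g,f_i)<1-\eps$. Associate with $f$ the vector $(x,y)\mapsto\mathbf 1[f(x)=y]-1/r$, using the measure $\mu$ on $\calX$ and the counting measure on $\calY$. The inner product of the vectors of $f$ and $f'$ is $1-\dist(f,f')-1/r$. So the vectors of the $f_i$ are orthogonal, and Bessel's inequality gives
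\[
\sum_i(a_i-1/r)^2\le(1-1/r)^2 .
\]
The indices with $a_i\le a_*:=(1+1/s)/r$ contribute at most $eNr^{-s}$. The others contribute at most the maximum over $[a_*,1-\eps]$ of
\[
\psi(a)=\frac{(1-1/r)^2\,a^s}{(a-1/r)^2}.
\]
The sign of $\psi'(a)$ is that of the increasing function $s(a-1/r)-2a$, so the maximum is at an endpoint. Since $s\ge32$, we have $\psi(a_*)\le es^2r^{2-s}<0.08$. Also $\psi(1-\eps)\le4e^{-\eps s}<0.08$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}(a)]
Let $N=\lfloor r^s/16\rfloor$ and $\calX=\calY^N$, and let $\calP$ consist of the dictators $f_i(x)=x_i$. Lemma~\ref{lem:consistent} gives $s_\calP(\eps)\le s$, because $e/16+0.08<1/3$.

Let $\Pi$ be $\eps$-faithful with $k$ parts. Every permutation of $f_i$ within the parts is within $1/8$ of some dictator. We claim that this dictator is always $f_i$. Indeed, the balls of radius $1/8$ around different dictators are at distance at least $1/4$ from each other. A transposition moves a function by at most $2/|\calX|<1/4$, and transpositions within parts generate all the permutations in question.

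Let $x$ be uniform in $\calX$, and let $x'$ be uniform in the part of $x$. Averaging the claim over all permutations gives $\Pr[x_i\ne x_i']\le1/8$ for every $i$. By Markov's inequality, $x$ and $x'$ differ in at most $N/4$ coordinates with probability at least $1/2$. On the other hand, this probability is at most $kB/r^N$, where $B$ is the size of a Hamming ball of radius $N/4$. With $\lambda=1/(3(r-1))$,
\[
B\le\lambda^{-N/4}\bigl(1+(r-1)\lambda\bigr)^N=\Bigl(\tfrac{256}{27}(r-1)\Bigr)^{N/4}\le r^{5N/6}.
\]
Thus $k\ge\frac12r^{N/6}\ge r^{r^s/100}$, where the last step uses $r^s\ge2^{32}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}(b)]
Let $m=\lfloor r/2\rfloor$ and $\ell=km\ge rk/3\ge800$. Identify $2m$ of the labels with $[m]\times\{\pm1\}$, and fix a rational $\alpha\in(4\eps,5\eps]$. For $\omega\in\{\pm1\}^{[k]\times[m]}$, define a distribution on $[k]\times\calY$ by
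\[
q_\omega(i,(j,b))=\frac{1+\alpha b\,\omega_{ij}}{2\ell}.
\]
By the Gilbert--Varshamov bound, there is a set $\Omega$ of at least $e^{\ell/8}$ such vectors at pairwise Hamming distance at least $\ell/4$. Their distributions are at pairwise total variation distance at least $\alpha/4>\eps$. Each has divergence at most $\alpha^2$ from the uniform distribution on $[k]\times[m]\times\{\pm1\}$.

Let $s=\lfloor\ell/(20000\eps^2)\rfloor$. Choose $\omega\in\Omega$ uniformly, and let $w$ be its posterior distribution given $s$ draws from $q_\omega$. Fano's inequality gives
\[
\E\max_\omega w(\omega)\le\frac{s\alpha^2+1}{\ell/8}\le0.02 .
\]
For signs $\xi\in\{\pm1\}^\Omega$, the best probability of guessing $\xi_\omega$ from the draws is $\frac12+\frac12\E|\sum_\omega\xi_\omega w(\omega)|$. Its average over uniform $\xi$ is at most $\frac12+\frac12\E\bigl(\sum_\omega w(\omega)^2\bigr)^{1/2}\le\frac12+\frac12\sqrt{0.02}<0.6$. Fix $\xi$ for which it is below $0.6$; this $\xi$ is not constant.

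Let $\calX=[k]\times[n]$, partitioned by the first coordinate, where $n$ is such that every $q_\omega$ is a profile. Let $\calP$ consist of the functions with profile $q_\omega$ for some $\omega\in\Omega$ with $\xi_\omega=1$. Functions with profile $q_\omega$ and $\xi_\omega=-1$ are $\eps$-far. As $n\to\infty$, $s$ samples of a uniformly random function with profile $q_\omega$ become indistinguishable in total variation from $s$ draws from $q_\omega$ with independent uniform second coordinates attached. An $s$-sample $\eps$-tester would thus guess $\xi_\omega$ with probability at least $2/3-o(1)$. So $s_\calP(\eps)>s$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

In this section $\calY=\bit$, norms and inner products are taken with respect to $\mu$, and information is measured in nats. All random variables have finite range.

\subsection{Overview of the proof}

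For $g\in[0,1]^\calX$, let $\Ber(g)$ be the law of a random Boolean function with independent values and mean $g$. Define
\[
\Phi(g):=\E_{f\sim\Ber(g)}D(f).
\]
This agrees with $D$ on Boolean functions, and a coordinatewise coupling shows that $|\Phi(g)-\Phi(g')|\le\|g-g'\|_1$.

\paragraph{Small dimension implies testability.}
By the minimax theorem, we may assume that the input $f$ has a known prior. We show that $D(f)$ is close to $\Phi(h)$, where $h$ is the posterior mean of $f$ after a few samples. To do so, cut the domain at random and replace $f$ on one side by an exchangeable piece of a second function drawn from the posterior. This barely changes $D$, and because the cut is random it amounts to averaging the two functions. If the two are nearly uncorrelated, averaging shrinks the distance to $h$ by a constant factor. After $O(\log(1/\eps))$ rounds we are close to $h$.

\paragraph{Testability implies small dimension.}
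In a large family of non-exchangeable partial functions, we find two whose completions $f$ and $g$ look alike to a tester although $D(g)$ is much larger than $D(f)$. We then imitate on $g$ the cheapest repair of $f$. The tester accepts the result, which contradicts the size of $D(g)$.

\medskip
Both directions need distributions whose mean cannot be moved by a small amount of information. For a random $g\in[0,1]^\calX$ with law $\nu$, let
\[
\sigma_L(\nu):=\sup_W\Bigl(\E\bigl\|\E[g\mid W]-\E g\bigr\|_2^2\Bigr)^{1/2},
\]
where $W$ ranges over random variables, jointly distributed with $g$, such that $I(g;W)\le L$. We also write $\sigma_L(g)$. In the next lemma, all sample points are independent of each other and of the random function and side information.

\begin{lemma}[Pinning]\label{lem:pin}
\leavevmode
\begin{itemize}
\item[(a)] Let $F:\calX\to\Sigma$ be a random function, let $B$ be a random variable jointly distributed with $F$, and let $m,q\ge1$ be integers. There is $t\le(q-1)m$ with the following property. Let $W$ consist of $B$ and $t$ samples of $F$, and let $\bx\sim\mu^m$ be fresh. The conditional law of $F(\bx)$ given $(W,\bx)$ is at expected total variation distance at most $\sqrt{m\ln|\Sigma|/(2q)}$ from the product of its $m$ marginals.
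\item[(b)] Let $f\in\bit^\calX$ have law $\nu$, and let $L\ge0$ and $0<\eta\le1$. There is $t\le(L+1)/\eta^4$ such that the posterior $\nu_Z$ of $f$ given a list $Z$ of $t$ samples satisfies $\E_Z\,\sigma_L(\nu_Z)^2\le\eta^2$.
\end{itemize}
\end{lemma}

\subsection{Small dimension implies testability}

Fix $\delta,\theta>0$, and let $L=\E_A\ln N_A(\delta)$ for a uniformly random $A\subseteq\calX$. For each $A$, take a maximal family of pairwise non-exchangeable partial functions, and assign every $u\in\bit^A$ to a member with which it is $\delta$-exchangeable. This splits $\bit^A$ into at most $N_A(\delta)$ classes, and any two members of a class are $2\delta$-exchangeable. Let $c_A(f)$ be the class of $f|_A$.

Points of large mass will be learned directly. Let $\calH=\{x:\mu(x)\ge\theta\}$. For $w\in\bit^\calH$, let $\calF_w$ be the set of $g\in[0,1]^\calX$ that equal $w$ on $\calH$. Changing $f$ at $x$ changes $D(f)$ by at most $\mu(x)$, and $\sum_{x\notin\calH}\mu(x)^2\le\theta$. The bounded differences inequality therefore gives, for $g\in\calF_w$ and $\lambda>0$,
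\begin{equation}\label{eq:mgf}
\E_{f\sim\Ber(g)}\,e^{\lambda|D(f)-\Phi(g)|}\le2e^{\lambda^2\theta/8}.
\end{equation}

\begin{lemma}\label{lem:step}
For every random $g\in\calF_w$ there is a jointly distributed $g'$, with the same law as $g$, such that $I(g;g')\le L$ and
\[
\E\Bigl|\Phi(g)-\Phi\Bigl(\frac{g+g'}2\Bigr)\Bigr|\le2\delta+\sqrt{2\theta(L+1)} .
\]
\end{lemma}

\begin{proof}
Given $g$, draw $f\sim\Ber(g)$. Draw $A$ uniformly and independently. Then draw $(g',f')$ from the law of $(g,f)$ conditioned on having the same class $c_A$ as $f$. Given $A$, the pairs $(g,f)$ and $(g',f')$ have the same law.

Let $P$ be the law of $(A,g,f,g',f')$, and let $Q$ be the law in which $A$, $(g,f)$ and $(g',f')$ have the same marginals but are independent. If $\pi_A$ denotes the law of $c_A(f)$ for fixed $A$, then the density of $P$ with respect to $Q$ is $\mathbf 1[c_A(f)=c_A(f')]/\pi_A(c_A(f))$. Hence
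\[
\KL(P\|Q)=\E_AH(\pi_A)\le L ,
\]
and $I(g;g')\le L$ by data processing.

Let $f^+=f'|_A\cup f|_{\calX\setminus A}$ and $g^+=(g+g')/2\in\calF_w$. Under $P$, we always have $|D(f^+)-D(f)|\le2\delta$. Under $Q$, the law of $f^+$ given $(g,g')$ is exactly $\Ber(g^+)$. By~\eqref{eq:mgf} and the variational inequality~\eqref{eq:dv},
\[
\E_P|D(f^+)-\Phi(g^+)|\le\inf_{\lambda>0}\Bigl(\frac{L+\ln2}{\lambda}+\frac{\lambda\theta}8\Bigr)\le\sqrt{\theta(L+1)/2}.
\]
The same bound holds for $\E|D(f)-\Phi(g)|$, by~\eqref{eq:mgf} and Jensen's inequality. Adding the three estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $f$ be a random Boolean function in $\calF_w$ with law $\nu$ and mean $h$. For every integer $J\ge1$,
\[
\E|D(f)-\Phi(h)|\le J\Bigl(2\delta+\sqrt{2\theta(L+1)}\Bigr)+\frac12\Bigl(\frac34\Bigr)^{J/2}+\sigma_L(\nu).
\]
\end{lemma}

\begin{proof}
Let $g_0=f$ and $g_{j+1}=(g_j+g_j')/2$, where $g_j'$ is given by Lemma~\ref{lem:step}. Each $g_j$ lies in $\calF_w$ and has mean $h$. Write $\sigma=\sigma_L(\nu)$.

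We first check that $\sigma_L(g_{j+1})\le\sigma_L(g_j)$. Given $W$ with $I(g_{j+1};W)\le L$, realize it so that it is conditionally independent of $(g_j,g_j')$ given $g_{j+1}$. Then $I(g_j;W)\le L$ and $I(g'_j;W)\le L$. Since $\E[g_{j+1}\mid W]$ is the average of $\E[g_j\mid W]$ and $\E[g'_j\mid W]$, the claim follows from the triangle inequality. Thus $\sigma_L(g_j)\le\sigma$ for all $j$.

Let $a_j=\E\|g_j-h\|_2^2$. As $I(g_j;g_j')\le L$, we may take $W=g_j'$ in the definition of $\sigma_L(g_j)$. This gives
\[
a_{j+1}=\frac{a_j}2+\frac12\E\bigl\langle\E[g_j\mid g_j']-h,\ g_j'-h\bigr\rangle
\le\frac{a_j}2+\frac{\sigma\sqrt{a_j}}2\le\frac34a_j+\frac{\sigma^2}4 .
\]
Since $a_0\le1/4$, we get $a_J\le\frac14(3/4)^J+\sigma^2$. Finally, $\E|\Phi(g_J)-\Phi(h)|\le\sqrt{a_J}$, and Lemma~\ref{lem:step} bounds each of the $J$ terms $\E|\Phi(g_j)-\Phi(g_{j+1})|$.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:dim}]
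Set
\[
J=\lceil7\ln(15/\eps)\rceil,\qquad\delta=\frac{\eps}{60J},\qquad\theta=\frac{\eps^2}{1800J^2(L+1)},\qquad\eta=\frac\eps{30}.
\]
For large $C$ this $\delta$ is at least the one in the theorem, and $N_A$ is non-increasing, so it suffices to work with it. We estimate $D(f)$ with expected error at most $\eps/6$. By Markov's inequality, accepting when the estimate is at most $\eps/2$ is then an $\eps$-tester.

First fix $w$ and consider only Boolean inputs in $\calF_w$. Given a prior $\nu$ on them, take the $t\le(L+1)/\eta^4$ samples $Z$ from Lemma~\ref{lem:pin}(b) and output the value of $\Phi$ at the mean of $\nu_Z$. Apply Lemma~\ref{lem:avg} to $\nu_Z$ and average over $Z$. The expected error is at most $4\eta$, since each of $2J\delta$, $J\sqrt{2\theta(L+1)}$, $\frac12(3/4)^{J/2}$ and $\E\sigma_L(\nu_Z)$ is at most $\eta$.

The maps from lists of $\lfloor(L+1)/\eta^4\rfloor$ samples to $[0,1]$ form a compact convex set. The expected error is convex in the map and linear in the prior. By the minimax theorem, a single estimator has expected error at most $4\eta$ on every Boolean input in $\calF_w$.

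For a general input $f$, begin with $\lceil\theta^{-1}\ln(1/\eta)\rceil$ samples. Let $w$ record the values observed on $\calH$, with $0$ at the unobserved points. Let $\tilde f$ equal $w$ on $\calH$ and $f$ elsewhere. Each point of $\calH$ is missed with probability at most $\eta$, so $\E\dist(f,\tilde f)\le\eta$. New samples of $f$ can be converted into samples of $\tilde f\in\calF_w$, and we run the estimator for $w$ on them. The expected error is at most $5\eta=\eps/6$, and the total number of samples is $O((L+1)/\eps^4)$.
\end{proof}

\subsection{Testability implies small dimension}\label{sec:forward}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:dim}]
Let $\gamma=\eps/20$. By repetition, $\calP$ has an $\eps$-tester with error at most $\gamma$ and $m=O(s_\calP(\eps)\ln(1/\eps))$ samples. Put $L=4m^2/\gamma^2$ and $\eta=\eps/6$.

Let $\calU\subseteq\bit^A$ be a family in which no two members are $2\eps$-exchangeable. Regard its members as functions on $\calX$ that vanish outside $A$. Apply Lemma~\ref{lem:pin}(b) to the uniform law on $\calU$, obtaining $t\le(L+1)/\eta^4=O(m^2/\eps^6)$. It suffices to show that $|\calU|<2^{t+2}$, so suppose otherwise.

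\paragraph{A stable subfamily.}
The posterior $\nu_Z$ is uniform on the members of $\calU$ that are consistent with $Z$. For fixed sample points, at most $2^t$ members are determined by their labels. So $\nu_Z$ is a point mass with probability at most $1/4$. By Markov's inequality, $\sigma_L(\nu_Z)\le\sqrt2\,\eta\le\eps/4$ with probability at least $1/2$. Hence there is $\calV\subseteq\calU$ with $|\calV|\ge2$ whose uniform law has $\sigma_L\le\eps/4$.

Let $U$ be uniform in $\calV$, and let $U'$ be its image under a fixed permutation of $\calV$ without fixed points. As $U$ and $U'$ are not $2\eps$-exchangeable, they have completions, equal outside $A$, that we can name $f$ and $g$ so that
\begin{equation}\label{eq:gap}
D(g)>D(f)+2\eps .
\end{equation}
Let the bit $b$ indicate whether $f$ extends $U$ or $U'$, and let $f^*\in\calP$ be closest to $f$. We fix these choices as functions of $U$.

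\paragraph{Conditioning.}
Let $\calH=\{x:\mu(x)\ge\gamma/m^2\}$, so that $|\calH|\le m^2/\gamma$. Apply Lemma~\ref{lem:pin}(a) with $F=(g,f^*)$, $\Sigma=\bit^2$, $B=(b,F|_\calH)$, and $q=\lceil m/\gamma^2\rceil$. The resulting $W$ contains at most $m^2/\gamma^2$ samples, and the total variation bound in the lemma is at most $\gamma$. The sample points are independent of $U$, so
\[
I(U';W)=I(U;W)\le\ln2+\bigl(|\calH|+m^2/\gamma^2\bigr)\ln4\le L .
\]
Thus $\E[U\mid W]$ and $\E[U'\mid W]$ are both within expected $L^1$ distance $\eps/4$ of $\E U=\E U'$. Since $W$ determines $b$, and $f=g$ outside $A$, it follows that $\E\|\E[f\mid W]-\E[g\mid W]\|_1\le\eps/2$. Writing $\alpha=\E[g\mid W]$ and $\beta=\E[f^*\mid W]$, we obtain
\begin{equation}\label{eq:cost}
\E\|\alpha-\beta\|_1\le\eps/2+\E\dist(f,f^*)=\eps/2+\E D(f).
\end{equation}

\paragraph{Repairing $g$.}
Given $W$, define a channel $K_x$ on $\bit$ for each $x$. If $\alpha(x)<\beta(x)$, it turns $0$ into $1$ with probability $(\beta(x)-\alpha(x))/(1-\alpha(x))$. If $\alpha(x)>\beta(x)$, it turns $1$ into $0$ with probability $(\alpha(x)-\beta(x))/\alpha(x)$. It makes no other changes. So $K_x$ maps a bit of mean $\alpha(x)$ to a bit of mean $\beta(x)$. It is deterministic for $x\in\calH$, where $\alpha$ and $\beta$ are Boolean. Form $g^*$ by applying $K_x$ to $g(x)$, independently for all $x$. Then $\E\dist(g,g^*)=\E\|\alpha-\beta\|_1$.

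Let $\bx\sim\mu^m$ be fresh. Given $(W,\bx)$, the laws of $g(\bx)$ and $f^*(\bx)$ are, on average, within $\gamma$ of the product laws with means $\alpha(\bx)$ and $\beta(\bx)$, respectively. A point outside $\calH$ is repeated in $\bx$ with probability at most $\gamma$. When this does not happen, $g^*(\bx)$ arises from $g(\bx)$ through independent channels $K_{x_1},\ldots,K_{x_m}$, and these map the first product law to the second. So the laws of $(\bx,g^*(\bx))$ and $(\bx,f^*(\bx))$ are within $3\gamma$ in total variation.

Since $f^*\in\calP$, the tester rejects $g^*$ with overall probability at most $4\gamma$. Hence $\Pr[g^*\notin\calP_\eps]\le4\gamma/(1-\gamma)\le\eps/4$, and $\E D(g^*)\le5\eps/4$. Together with~\eqref{eq:cost}, this gives
\[
\E D(g)\le\E\dist(g,g^*)+\E D(g^*)\le\E D(f)+7\eps/4,
\]
contradicting~\eqref{eq:gap}.
\end{proof}

\subsection{Optimality}

All examples here use the uniform distribution. Fix a small constant $\eps$. The properties of Theorem~\ref{thm:parts}(b), with $r=2$, have exchange dimension $O(k)$ at every constant scale and sample complexity $\Omega(k)$. So the linear dependence in the second bound is optimal.

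For the square, let $\calX=[n]\times\bit$, and let $\calP$ require that $f(i,0)=f(i,1)$ for all $i$. An $\eps$-far function violates more than $2\eps n$ of these equations. By the birthday bound, $O(\sqrt n)$ samples reveal a violation. Now take $A=[n]\times\{0\}$. If $u$ and $u'$ differ in at least $n/4$ places, then completing both with a copy of $u$ gives distances $0$ and at least $1/8$. By the Gilbert--Varshamov bound, $\xdim_\calP(2\eps)\ge n/8$ when $\eps<1/16$.

It remains to show that the loss of a factor $\log(1/\eps)$, which came from the $J$ rounds of averaging, is real.

\begin{lemma}\label{lem:log}
Let $q\ge4$ be an integer, $\delta=q^{-2}$, and $\eps=\frac1{16}\delta\ln(1/\delta)$. There are properties with $\xdim_\calP(\delta)\le2\ln(1+2/\delta)$ and arbitrarily large $s_\calP(\eps)$.
\end{lemma}

\begin{proof}
Let $\calX=[q]^M\times\bit$ with $M$ large, and view a function on $\calX$ as a pair $(g,w)$ of functions on $[q]^M$. Define
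\[
a(g)=\max_{i\in[M]}\Pr_x[g(x)=1\mid x_i=1],\qquad\lambda(a)=\delta\ln\max(1,qa/2),
\]
and let $\calP=\{(g,w):\E w\ge\lambda(a(g))\}$. Put $\Delta(g,w)=\max(0,\lambda(a(g))-\E w)$. The map $a$ is $q$-Lipschitz in the normalized Hamming distance, and $\lambda$ is $(\delta q/2)$-Lipschitz. So $\Delta$ is $1$-Lipschitz in each argument. Also, $\lambda(a(g))\le1$, so we can always enter $\calP$ by adding ones to $w$. Therefore
\[
\Delta/2\le D\le\Delta/2+1/|\calX| .
\]

Fix $A$. For a partial function $u$, let $a_u$ and $w_u$ be the values of $a(g)$ and $\E w$ at its extension by zero. If $(g,w)=u\cup v$, then $\E w=w_u+w_v$, and $a(g)$ lies between $\max(a_u,a_v)$ and twice this value. Hence
\[
0\le\lambda(a(g))-\max(\lambda(a_u),\lambda(a_v))\le\delta\ln2 .
\]
Suppose that $|\lambda(a_u)-\lambda(a_{u'})|\le\delta/2$ and $|w_u-w_{u'}|\le\delta/2$. Then $|D(u\cup v)-D(u'\cup v)|\le(1+\ln2)\delta/2+1/|\calX|\le\delta$ for all $v$. So $N_A(\delta)\le(1+2/\delta)^2$.

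For each $i$, the pair $(\mathbf 1[x_i=1],0)$ is at distance at least $\frac\delta2\ln(q/2)>\eps$ from $\calP$. If instead $g$ has independent values of mean $1/q$, then $(g,0)\in\calP$ with probability $1-o(1)$ as $M\to\infty$, by the Chernoff and union bounds. Fix $s$, and compare $s$ samples from these two inputs, with $i$ uniform in the first. Only the $s'\le s$ points that land in the domain of $g$ matter, and they are distinct with probability $1-o(1)$. In the second case their labels are then independent bits of mean $1/q$. In the first case, the law of their labels given the points is the empirical law of $M$ independent vectors, each made of $s'$ independent bits of mean $1/q$. By the law of large numbers, the two cases are within $o(1)$ in total variation. So $s_\calP(\eps)>s$ for large $M$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dim}.

\section{Applications}\label{sec:app}

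\subsection{Covers by rectangles}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Suppose the family is constant-sample testable. By Theorem~\ref{thm:dim}, $N_A(\eps/2)$ is bounded, so $\bit^A$ splits into boundedly many classes of pairwise $\eps$-exchangeable functions. For each class $\calU$, take the rectangle with sides $\calU$ and $\{v:u\cup v\in\calP\text{ for some }u\in\calU\}$. These rectangles cover $\calP$ and lie in $\calP_\eps$.

Conversely, suppose that nonempty rectangles $\calU_i\times\calV_i$, $i\in[N]$, cover $\calP$ and lie in $\calP_{\delta/2}$. Measure distances between partial functions by the $\mu$-mass of their disagreements. Then
\[
D(u\cup v)-\delta/2\le\min_i\bigl(\dist(u,\calU_i)+\dist(v,\calV_i)\bigr)\le D(u\cup v).
\]
So $u$ and $u'$ are $\delta$-exchangeable whenever $|\dist(u,\calU_i)-\dist(u',\calU_i)|\le\delta/2$ for all $i$. Hence $\xdim_\calP(\delta)\le N\ln(1+2/\delta)$, and Theorem~\ref{thm:dim} applies.
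\end{proof}

\subsection{Affine-invariant properties}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
Let $G$ be the group and let $s=s_\calP(\eps)$. Let $f$ have density $a\in(0,1)$, and put $\phi=(f-a)/\sqrt{a(1-a)}$. Let $Q_f$ be the law of $s$ samples of $f\circ\pi$ for a uniform $\pi\in G$. Let $Q_a$ be the law of $s$ uniform points with independent labels of mean $a$. Relative to one such labelled point, a sample of $f$ has density $1+\phi(x)(y-a)/\sqrt{a(1-a)}$. It follows that
\[
\chi^2(Q_f\|Q_a)=\E(1+\rho)^s-1,\qquad\text{where }\rho=\langle\phi,\phi\circ\pi\rangle\in[-1,1].
\]
Transitivity gives $\E\rho=0$. Double transitivity gives $\E_\pi\phi(\pi x)\phi(\pi x')=-1/(|\calX|-1)$ for $x\ne x'$, and hence $\E\rho^2=1/(|\calX|-1)$. Expanding the power, we get $\chi^2(Q_f\|Q_a)\le2^s\E\rho^2<1/9$. So $Q_f$ is at total variation distance less than $1/6$ from $Q_a$.

If $f\in\calP$ and $g$ has the same density, the tester therefore accepts some $g\circ\pi$ with probability greater than $1/3$. Since $\calP_\eps$ is $G$-invariant, $g\in\calP_\eps$. This is trivially true also for $a\in\bit$. By Lemma~\ref{lem:equiv}, $k_\calP(\eps)=1$. The invertible affine maps of $\F_p^n$ form a doubly transitive group, which gives the second claim.

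For the last claim, let $\calP$ be the affine functions on $\F_2^n$, whose sample complexity is known to be linear in $n$~\cite{GR}. Take $s=n+6\ge32$. Lemma~\ref{lem:consistent} applies to the nonzero linear functions and, separately, to their complements. Adding the two constant functions, the samples of a $1/8$-far input are consistent with $\calP$ with probability at most $2(e/64+0.08)+2e^{-4}<1/3$. So $s_\calP(1/8)\le n+6$. But $\calP$ contains a balanced function, and for large $n$ most balanced functions are $1/8$-far from $\calP$. Thus $k_\calP(1/8)>1$.
\end{proof}

\section{Proof of the pinning lemma}\label{sec:pin}

\subsection{Information theory}

We use the chain rule, data processing, and the following standard inequalities; see~\cite{CT,BLM}. Pinsker's inequality bounds the total variation distance between $P$ and $Q$ by $\sqrt{\KL(P\|Q)/2}$. Fano's inequality bounds the probability of guessing a uniform element $\omega$ of $\Omega$ from $Z$ by $(I(\omega;Z)+\ln2)/\ln|\Omega|$. The variational inequality of Donsker and Varadhan states that
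\begin{equation}\label{eq:dv}
\E_PY\le\KL(P\|Q)+\ln\E_Qe^Y
\end{equation}
for every real $Y$. Finally, if $Y$ is a function of independent variables and changes by at most $c_i$ when the $i$th one changes, then $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2\sum_ic_i^2/8}$ for all real $\lambda$.

\subsection{Proof of Lemma~\ref{lem:pin}}

Let $Z_t$ consist of $B$ and the first $t$ samples of $F$. For a fresh point $x\sim\mu$, put $H_t=H(F(x)\mid x,Z_t)$. This sequence is non-increasing and lies in $[0,\ln|\Sigma|]$. So some $t\in\{0,m,\ldots,(q-1)m\}$ satisfies
\[
H_t-H_{t+m}\le\frac{\ln|\Sigma|}q .
\]
Fix this $t$, and write $Z=Z_t$. For fresh $\bx\sim\mu^m$, the chain rule gives
\begin{equation}\label{eq:block}
H(F(\bx)\mid\bx,Z)=\sum_{j=0}^{m-1}H_{t+j}\ge mH_t-\frac{m\ln|\Sigma|}q .
\end{equation}
The expected divergence of the conditional law of $F(\bx)$ from the product of its marginals is $mH_t-H(F(\bx)\mid\bx,Z)\le m\ln|\Sigma|/q$. Part (a) follows from the inequalities of Pinsker and Jensen.

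For part (b), take $F=f$, a constant $B$, $q=\lceil\eta^{-2}\rceil$, and $m=\lfloor L/\eta^2\rfloor+1$. Then $t\le(L+1)/\eta^4$. For each value $z$ of $Z$, choose any joint law of $f$ and a variable $W$ under which $f\sim\nu_z$ and $I(f;W)\le L$. Together these define $W$ with $I(f;W\mid Z)\le L$. Taking the fresh points independent of $(f,Z,W)$, we have
\[
H(f(\bx)\mid\bx,Z)\le I(f;W\mid Z)+H(f(\bx)\mid\bx,Z,W)\le L+m\,H(f(x)\mid x,Z,W).
\]
Comparing with~\eqref{eq:block} gives
\[
I(f(x);W\mid x,Z)=H_t-H(f(x)\mid x,Z,W)\le\frac{\ln2}q+\frac Lm\le2\eta^2 .
\]
By Pinsker's inequality for bits, $\E\|\E[f\mid Z,W]-\E[f\mid Z]\|_2^2\le\eta^2$. Taking the supremum over $W$ separately for each $z$ yields $\E_Z\,\sigma_L(\nu_Z)^2\le\eta^2$.
\qed

\end{document}
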